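\documentclass[11pt,conference]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A Parity Proof of the Feedback Capacity of the Ising Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ising channel outputs either its current input or its previous input, according to a fair coin. Elishco and Permuter showed that its feedback capacity is $\max_{0\le z\le1}\frac{2H_b(z)}{3+z}\approx0.575522$ and that an error-free coding scheme attains this rate. We give a short, self-contained proof of their result. The converse rests on one observation: each alternation of the input is delayed by zero or one time unit, so the parity of its arrival time is a fair bit, whatever the encoder does. This bounds the expected number of odd-length runs in the output, and the inequalities of Gibbs and Fano finish the proof. No multi-letter capacity formula, dynamic program or Bellman equation is needed.
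\end{abstract}

\section{Introduction}
Berger and Bonomi \cite{BB} proposed the Ising channel in 1990 as a model of inter-symbol interference, and named it after the Ising model of statistical mechanics. When the binary input repeats, the output equals the input. When the input alternates, the output is a fair bit. They showed that sending each bit twice attains the zero-error capacity without feedback, which is $1/2$.

The feedback capacity was found by Elishco and Permuter \cite{EP}. Following the treatment of the trapdoor channel in \cite{PCVW}, they turned a multi-letter capacity formula into a dynamic program (DP) with continuous states and actions. They guessed the solution of its Bellman equation from numerical data, and verified it using concavity and the KKT conditions. They also derived an optimal coding scheme from this solution. Sharov and Roth \cite{SR} later studied a generalization with a biased coin.

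Two later methods simplified the converse. Sabag, Permuter and Pfister \cite{SPP} proved a single-letter bound for unifilar finite-state channels in terms of an auxiliary graph, called a $Q$-graph. This bound is tight for the Ising channel, and evaluating it requires an optimization over input distributions and the stationary laws that they induce. The second method, the simplest that we know of, is the duality bound \cite{HSAP}. Aharoni, Sabag and Permuter \cite{ASP} used it to solve the Ising channel for all alphabets of size at most $8$. In that method one places a test distribution on a $Q$-graph, writes the resulting bound as the optimal reward of a finite Markov decision process, and then finds and verifies a solution of the Bellman equation. See \cite{survey} for a recent survey.

In this paper the optimization over encoders is replaced by a counting argument. We show that every feedback code satisfies two inequalities: the output alternates no more often than the input, and the expected number of completed output runs of odd length is at most half the expected number of input alternations. The capacity bound is a linear combination of these two inequalities. There is no auxiliary graph, no value function to find, and no list of states and actions to check.

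These two inequalities (Lemma \ref{parity}) and their use in the converse are our contribution. The theorems, the coding scheme and the calculation of its rate are due to \cite{EP}. Comparing the output with a test distribution, chosen as the output law of the best scheme, is the idea of the duality method \cite{CK,HSAP,ASP}. Regarding a channel as a random delay of event times is familiar from timing channels \cite{AV}.

The paper is arranged as follows. Section \ref{model} describes the model, Section \ref{main} states the results, and Section \ref{outline} outlines the method. Section \ref{upper} proves the converse, and Section \ref{scheme} analyzes the coding scheme. Section \ref{concl} concludes with two consequences of the proof.

\section{Notations, definitions and channel model}
\label{model}
\subsection{Notations}
We write $y^t$ for $(y_1,\dots,y_t)$, $H_b$ for the binary entropy function, and $\ind\{\cdot\}$ for an indicator. Logarithms are to base $2$.

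\subsection{Definitions}
\begin{definition}[Feedback capacity]
A feedback code of length $n$ has a message $M$, uniform on a finite set $\mathcal M$, inputs $X_t=f_t(M,Y^{t-1})$ for $1\le t\le n$, and an estimate $\hat M(Y^n)$. Its rate is $\frac1n\log|\mathcal M|$ and its error probability is $P_e=\Pr(\hat M\ne M)$. The feedback capacity $C_f$ is the supremum of the limiting rates of sequences of codes with $n\to\infty$ and $P_e\to0$.
\end{definition}

\begin{definition}[Alternations and runs]
A string $w_0,w_1,\dots,w_n$ \emph{alternates} at time $t\ge1$ if $w_t\ne w_{t-1}$. A \emph{run} is a maximal block of consecutive equal symbols. Every run except the last is called \emph{completed}.
\end{definition}

\subsection{Channel model}
Let $Z_1,Z_2,\dots$ be independent fair bits, independent of $M$. The Ising channel has inputs in $\{0,1\}$ and outputs
\begin{equation}\label{channel}
Y_t=X_{t-Z_t}.
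\end{equation}
Thus $Y_t=X_t$ if $X_t=X_{t-1}$, and otherwise $Y_t$ is a fair bit. For any code, $X^t$ and $Y^{t-1}$ are functions of $(M,Z^{t-1})$, and $Z_t$ is independent of $(M,Z^{t-1})$.

The initial state $X_0=x_0$ is known to both terminals, and we put $Z_0=0$ and $Y_0=x_0$. This assumption does not affect the capacity: revealing $x_0$ can only help, and one preliminary transmission sets the state to an agreed value.

\section{Main Results}
\label{main}
\begin{theorem}[Elishco and Permuter \cite{EP}]\label{capacity}
Let $a\approx0.4503$ be the unique root of $x^4-5x^3+6x^2-4x+1$ in $[0,1]$.
\begin{enumerate}[(a)]
\item The Ising channel has feedback capacity $C_f=\frac{2H_b(a)}{3+a}\approx0.575522$.
\item Moreover, $C_f=\max_{0\le z\le1}\frac{2H_b(z)}{3+z}$, and $z=a$ is the only maximizer.
\end{enumerate}
\end{theorem}

\begin{theorem}[Elishco and Permuter \cite{EP}]\label{code}
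The following scheme makes no decoding errors. The number of message bits divided by the expected number of channel uses tends to $C_f$ as $N\to\infty$.
\begin{enumerate}[(i)]
\item The message is a string of independent fair bits.
\item It is mapped one-to-one to a data string $d_0,d_1,\dots,d_N$, with $d_0=x_0$, that alternates at a fraction $1-a+o(1)$ of its positions.
\item For $j=1,\dots,N$ the terminals act as follows.
\begin{enumerate}[(1)]
\item \emph{Encoder:} Send $d_j$. If the output equals $d_{j-1}$, send $d_j$ once more.
\item \emph{Decoder:} Read one output. If it differs from $\hat d_{j-1}$, it is $\hat d_j$. Otherwise the next output is $\hat d_j$. Here $\hat d_0=x_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Method Outline}
\label{outline}
Fix a feedback code of length $n$. The converse involves three random counts:
\begin{itemize}
\item $K_X$, the number of alternations of $X_0,\dots,X_n$;
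\item $K_Y$, the number of alternations of $Y_0,\dots,Y_n$;
\item $J$, the number of completed runs of odd length in $Y_0,\dots,Y_n$.
\end{itemize}
Each input alternation injects one bit of noise, so $H(Y^n|M)=\E K_X$. We bound $H(Y^n)$ in terms of $\E K_Y$ and $\E J$ by describing the output through its run lengths. We then bound $\E K_Y$ and $\E J$ in terms of $\E K_X$, which cancels from $I(M;Y^n)$.

The constants come from the following lemma. The polynomial in Theorem \ref{capacity} equals $(1-x)^4-x^3$, which decreases strictly from $1$ to $-1$ on $[0,1]$. So it has a unique root $a$ there. Put $c=-\frac12\log a\approx0.575522$. Since $(1-a)^4=a^3$,
\begin{equation}\label{ac}
-\log a=2c,\qquad -\log(1-a)=\tfrac32c .
\end{equation}

\begin{lemma}\label{constant}
For $0\le z\le1$ we have $\frac{2H_b(z)}{3+z}\le c$, with equality exactly when $z=a$.
\end{lemma}
\begin{proof}
By Gibbs' inequality and (\ref{ac}),
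\[
H_b(z)\le -z\log a-(1-z)\log(1-a)=\tfrac c2(3+z),
\]
with equality exactly when $z=a$.
\end{proof}

\section{Upper Bound on the Feedback Capacity}
\label{upper}
\subsection{Counting odd runs}
\begin{lemma}\label{parity}
Every feedback code satisfies $K_Y\le K_X$ and $\E J\le\frac12\E K_X$.
\end{lemma}
\begin{proof}
Let $t_1<\dots<t_{K_X}$ be the times at which the input alternates. Define the \emph{arrival times} $T_i=t_i+Z_{t_i}$, and put $T_0=0$. Then $T_0\le T_1\le\dots\le T_{K_X}$. Call the differences $T_i-T_{i-1}$ \emph{gaps}, and let $G$ be the number of odd gaps.

The output can alternate only at an arrival time. Indeed, if $Y_u\ne Y_{u-1}$, then by (\ref{channel}) the input alternates at some $t$ with $u-1-Z_{u-1}<t\le u-Z_u$. Either $t=u$ and $Z_u=0$, or $t=u-1$ and $Z_{u-1}=1$. In both cases $u=t+Z_t$.

It follows that $K_Y\le K_X$. It also follows that the length of each completed output run is a sum of consecutive gaps, with different runs using different gaps. An odd sum has an odd term, so $J\le G$.

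Finally, let $V_t$ be the arrival time of the last input alternation strictly before time $t$, or $0$ if there is none. Then
\begin{equation}\label{G}
G=\sum_{t=1}^n\ind\{X_t\ne X_{t-1}\}\,\ind\{t+Z_t-V_t\text{ is odd}\}.
\end{equation}
The variables $X_t$, $X_{t-1}$ and $V_t$ are functions of $(M,Z^{t-1})$. Given $(M,Z^{t-1})$, the second indicator is therefore a fair bit and the first is fixed. Hence $\E G=\frac12\E K_X$.
\end{proof}

For example, let the input $X_0,\dots,X_8$ be $011011000$. It alternates at times $1,3,4,6$. If the coins at these times are $0,1,0,1$, the arrival times are $1,4,4,7$ and the gaps are $1,3,0,3$. The two simultaneous arrivals cancel, and the output is $011111100$. Its completed runs have lengths $1$ and $6=3+0+3$, so $J=1$ while $G=3$.

\subsection{Describing the output by its runs}
\begin{lemma}\label{runs}
There is a positive function $Q$ on $\{0,1\}^n$ such that $\sum_{y^n}Q(y^n)\le1$ and
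\begin{equation}\label{Q}
-\log Q(Y^n)\le cn+2+\left(1-\tfrac c2\right)K_Y+cJ .
\end{equation}
\end{lemma}
\begin{proof}
Define a probability distribution on the positive integers by
\[
q(2j+1)=q(2j+2)=\tfrac12(1-a)a^j,\qquad j\ge0 .
\]
By (\ref{ac}), both values have negative logarithm $1+\frac32c+2cj$. That is,
\begin{equation}\label{q}
-\log q(\ell)=c\ell+\left(1-\tfrac c2\right)+c\,\ind\{\ell\text{ is odd}\}.
\end{equation}
Let $Q(y^n)=\prod_i q(\ell_i)$, where $\ell_1,\ell_2,\dots$ are the run lengths of $y_0,\dots,y_n$. This is the probability that an i.i.d.\ sequence with law $q$ begins with that list. Different $y^n$ give different lists with the same sum $n+1$, so these events are disjoint and $\sum Q\le1$.

Now add (\ref{q}) over the $K_Y+1$ runs of the output. Their total length is $n+1$, and at most $J+1$ of them are odd. This gives (\ref{Q}), with $1+\frac32c<2$ as the constant term.
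\end{proof}

\subsection{Proof of the capacity formula}
\begin{proof}[Proof of Theorem \ref{capacity}]
Given $(M,Y^{t-1})$, the inputs $X_{t-1}$ and $X_t$ are known. The output $Y_t$ is a fair bit if they differ, and is determined otherwise. By the chain rule, $H(Y^n|M)=\E K_X$. Therefore
\begin{align*}
I(M;Y^n)&\stackrel{(a)}{\le}\E[-\log Q(Y^n)]-\E K_X\\
&\stackrel{(b)}{\le}cn+2+\left(1-\tfrac c2\right)\E K_Y+c\,\E J-\E K_X\\
&\stackrel{(c)}{\le}cn+2+\left(1-\tfrac c2+\tfrac c2-1\right)\E K_X\\
&=cn+2,
\end{align*}
where $(a)$ is Gibbs' inequality, $(b)$ is Lemma \ref{runs}, and $(c)$ uses Lemma \ref{parity} and $0\le c\le2$. Fano's inequality \cite{CT} now gives
\[
(1-P_e)\log|\mathcal M|\le I(M;Y^n)+1\le cn+3,
\]
so $C_f\le c$. Section \ref{scheme} constructs codes showing that $C_f\ge c$. Thus $C_f=c$, and parts (a) and (b) both follow from Lemma \ref{constant}.
\end{proof}

\section{Capacity-Achieving Coding Scheme Analysis}
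\label{scheme}
We analyze the scheme of \cite{EP} directly, and obtain the inequality $C_f\ge c$ along the way.

\begin{proof}[Proof of Theorem \ref{code} and of $C_f\ge c$]
Let $k=\lfloor(1-a)N\rfloor$. There are $\binom Nk$ data strings with $d_0=x_0$ and exactly $k$ alternations. Listing them in a fixed order, as in enumerative coding \cite{Cover}, gives a one-to-one map from messages of
\[
b=\left\lfloor\log\tbinom Nk\right\rfloor=NH_b(a)+o(N)
\]
bits to such strings. The estimate follows from Stirling's formula.

Suppose that, when step $j$ begins, the last input was $d_{j-1}$ and the decoder has recovered $d_0,\dots,d_{j-1}$. The first output of the step is $d_{j-1}$ or $d_j$. If it differs from $d_{j-1}$, it is $d_j$. Otherwise the encoder repeats $d_j$, and the second output is $d_j$. In both cases the terminals end the step together, the last input is $d_j$, and $\hat d_j=d_j$. By induction there are no errors.

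Step $j$ takes one channel use if $d_j\ne d_{j-1}$ and its first coin is $0$. Otherwise it takes two. Each step starts with a fresh coin, so for every message the total duration is $\tau=2N-B$, where $B$ is binomial with parameters $(k,\frac12)$. Hence
\[
\E\tau=2N-\frac k2=\frac{3+a}{2}N+O(1),\qquad
\frac{b}{\E\tau}\longrightarrow\frac{2H_b(a)}{3+a}=c .
\]
(A Markov data stream with alternation probability $1-a$ gives the same ratio, since it has entropy $NH_b(a)$ and on average $(1-a)N$ alternations.)

To obtain a code of fixed length $n$, take the largest $N$ with $\E\tau+N^{2/3}\le n$. Pad the transmission if it ends early, and guess the message if it has not ended by time $n$. Chebyshev's inequality gives $P_e\le k/(4N^{4/3})\to0$, while $b/n\to c$. So $C_f\ge c$. Together with the upper bound of Section \ref{upper}, this shows that the rate $c$ of the scheme is the capacity.
\end{proof}

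\section{Conclusions}
\label{concl}
Feedback lets the encoder choose when its input alternates, but gives it no control over the parity of the arrival time. This fact, with a description of the output by its runs, determines the feedback capacity. The same argument has two further consequences, which were not needed above.

First, the usual change-of-measure argument \cite{Wolfowitz} turns it into a strong converse. By (\ref{G}), $G-K_X/2$ is a sum of $n$ martingale differences, each of size at most $\frac12$. So for $\delta>0$ it exceeds $\delta n$ with probability at most $1/(4\delta^2n)$. Outside this event, (\ref{Q}) and the bounds $K_Y\le K_X$ and $J\le G$ give
\[
p(Y^n|M)=2^{-K_X}\le2^{c(1+\delta)n+2}\,Q(Y^n).
\]
Summing over the decoding regions yields
\[
1-P_e\le\frac1{4\delta^2n}+\frac{2^{c(1+\delta)n+2}}{|\mathcal M|}.
\]
Thus $P_e\to1$ at every fixed rate above $C_f$.

Second, the proof recovers the large-alphabet result of \cite{ASP} and shows where its threshold comes from. Lemma \ref{parity} holds unchanged for an alphabet of $r$ symbols. Let $a\in(0,1)$ solve $(1-a)^4=(r-1)^4a^3$, keep $c=-\frac12\log a$, and divide $q$ by $r-1$ to account for the symbol of each run. Then (\ref{q}) still holds, and so does Lemma \ref{runs}, with $1+\frac32c$ in place of $2$. The scheme now has $\binom Nk(r-1)^k$ data strings and again attains the rate $c$. Step $(c)$ of the converse requires $c\le2$, that is, $a\ge\frac1{16}$, which holds exactly when $r\le8$. For $r\ge9$ the coefficient of $\E K_Y$ is negative, and this argument no longer gives a matching upper bound.

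\end{document}
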